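\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\makeatletter
\renewcommand\@makefnmark{\relax}
\makeatother

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}_p}
\newcommand{\Ep}{\mathbb{E}_p}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bK}{\mathbf{K}}

\begin{document}

\title{A short proof of the local limit theorem for triple connections in subcritical percolation}
\author{Claude}
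\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Campanino and Gianfelice showed that, when a subcritical Bernoulli cluster in $\Z^d$, $d\geq2$, joins three distant sites, its branching point obeys a Gaussian local limit theorem with an analytic prefactor. We derive their theorem from the two-point Ornstein--Zernike theorem, replacing their renormalization by a convolution inequality.
\end{abstract}

\footnotetext{\emph{Keywords and phrases}: Percolation, triple connections, local limit theorem, mass gap, BK inequality.}

\section{Introduction and results}

Below the critical point, the probability that two distant sites of $\Z^d$ lie in the same open cluster follows the Ornstein--Zernike law. This was shown along the axes in \cite{CCC} and in all directions in \cite{CI}; the theory was extended to Ising and random cluster models in \cite{CIV1} and \cite{CIV2}. Campanino and Gianfelice \cite{CG} passed from two sites to three, and found the local limit law of the point at which the cluster branches. Their proof reworks the two-point theory. It covers the cluster by a skeleton with three trunks, sorts points, leaves and slabs into good and bad ones, and modifies the cluster in a positive fraction of the slabs. It also needs sharp asymptotics for several restricted connection functions, for which it refers to the method of \cite{CI}. We know of no other proof. The closest later work, \cite{CDIV}, bounds the fluctuations of planar tripods, again with skeletons, but does not prove a local limit theorem.

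Here the two-point theorem is used only through its statement, and no coarse-graining is performed. The main simplification concerns the \emph{mass gap}, the exponential decay of the tilted probability $\hat g$ of an irreducible connection. Cutting a spanning tree and applying the BK inequality gives
\[
|y|\,\hat g(y)\leq C\,(\rho*\hat g*\hat g)(y),\qquad \rho(y)=e^{-c|y|},
\]
and this turns mere summability of $\hat g$ into exponential decay. There are two further simplifications. The three branches fit into disjoint cones each containing a coordinate direction, so ordinary cone points can replace the $(\eta,K,t)$-break points of \cite{CG}. The only restricted connection function that we need is compared with the two-point function by the Choquet--Deny theorem, so no renewal local limit theorem has to be proved.

Several ideas are borrowed. The splitting of the cluster into a central piece and three arms, followed by a Gaussian sum, is the plan of \cite{CG}. Surcharge functions, cone points and irreducible pieces come from \cite{CI,CIV1,CIV2}, where mass gaps are obtained by coarse-graining. The bound on irreducible bridges is Kesten's argument for self-avoiding walks \cite{K}. The tree-graph estimate and the integration of $G'\leq CG^2$ follow Aizenman and Newman \cite{AN}. The use of bounded harmonic functions in renewal theory is classical (\cite{F}, Chapter XI). We are not aware of an earlier proof of a mass gap through the inequality above.

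Throughout, $\Pp$ is Bernoulli bond percolation on $\Z^d$ with $d\geq2$ and $0<p<p_c(d)$, and $q=1-p$. We write $\bC$ for the open cluster of the origin, $\tau(y)=\Pp[y\in\bC]$, $|\cdot|$ for the Euclidean norm and $[\,\cdot\,]$ for the coordinatewise floor. By the FKG inequality and the sharpness of the phase transition (\cite{M}, \cite{AB}; see \cite{G}),
\[
\xi(x):=-\lim_{N\to\infty}\frac1N\log\tau([Nx])
\]
is a norm on $\R^d$, unchanged by sign changes of the coordinates, and $\tau\leq e^{-\xi}$. It is the support function of the convex body $\bK:=\{t:\ t\cdot x\leq\xi(x)\text{ for all }x\}$. Beyond this we use three published results.

\begin{itemize}
\item \emph{The two-point theorem} (\cite{CI}; also \cite{CIV2}, Theorems A and B). There is a positive continuous function $\Psi$ on the unit sphere such that, uniformly as $|y|\to\infty$,
\begin{equation}\label{OZ}
\tau(y)=\Psi(y/|y|)\,|y|^{-(d-1)/2}e^{-\xi(y)}(1+o(1)).
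\end{equation}
The surface $\partial\bK$ is analytic with positive Gaussian curvature. Thus $\xi$ is analytic off the origin, and the kernel of its Hessian at $u\neq0$ is $\R u$.

\item \emph{The BK inequality} (\cite{G}, Section 2.3). The probability that several increasing events are witnessed by pairwise disjoint finite sets of open bonds is at most the product of their probabilities.

\item \emph{The Choquet--Deny theorem} \cite{CD}. If the support of a probability measure $\mu$ generates the group $\Z^d$, every bounded solution of $\psi(a)=\sum_b\mu(b)\psi(a+b)$, $a\in\Z^d$, is constant.
\end{itemize}

Let $X_3'$ be the open set of triples $\bx=(x_1,x_2,x_3)$ of distinct points of $\R^d$ for which
\begin{equation}\label{cond}
\sum_{j\neq i}\nabla\xi(x_j-x_i)\notin\bK,\qquad i=1,2,3.
\end{equation}
For $\bx\in X_3'$ put $\varphi_\bx(x):=\sum_i\xi(x-x_i)$. Let $x_0=x_0(\bx)$ be the minimizer of $\varphi_\bx$ and $H=H(\bx)$ its Hessian at $x_0$; see Lemma \ref{geom}. For a triple of sites $\bn=(n_1,n_2,n_3)$ we consider two events:
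\begin{itemize}
\item $E(\bn)$: the three sites belong to one open cluster;
\item $F(k;\bn)$: there are self-avoiding open paths from $k$ to $n_1,n_2,n_3$, any two of which meet only at $k$. We then call $k$ a \emph{junction}.
\end{itemize}
Let $M(\bn)$ be the number of junctions. Paths of length zero are allowed, so a spanning tree shows that $E(\bn)=\{M(\bn)\geq1\}$.

\begin{theorem}[Campanino--Gianfelice]\label{main}
Let $d\geq2$ and $0<p<p_c(d)$. There is a positive real analytic function $\Phi_p$ on $X_3'$ such that, for all $\bx\in X_3'$ and $y\in\R^d$, as $N\to\infty$,
\[
\Pp\Big[F\big([Nx_0+\sqrt N y];[N\bx]\big)\,\Big|\,E([N\bx])\Big]
=\Phi_p(\bx)\,\frac{\sqrt{\det H}}{(2\pi N)^{d/2}}\;e^{-\frac12y\cdot Hy}\,(1+o(1)).
\]
\end{theorem}

\begin{remark}\label{rem}
The proof identifies $\Phi_p(\bx)$ as the limit of $\Ep[M([N\bx])\,|\,E([N\bx])]$. It also shows that junctions are close to each other, as in Remark 2 of \cite{CG}: there are $\delta,c,C>0$, depending on $\bx$, such that for $|k_1-Nx_0|\leq\delta N$ and all $k_2$,
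\begin{equation}\label{two}
\Pp\big[F(k_1;[N\bx])\cap F(k_2;[N\bx])\big]\leq Ce^{-N\varphi_\bx(x_0)-c\min(|k_1-k_2|,N)}.
\end{equation}
\end{remark}

\section{Local limit theorem}

The positive constants $c,C$ may change from line to line. They depend only on $p$, $d$ and the directions and cones under consideration. A \emph{unit vector} is one of the $2d$ lattice neighbours of the origin.

\subsection{Preliminary results}

Given $u\neq0$, let $t=\nabla\xi(u)$, so that $t\in\bK$ and $t\cdot u=\xi(u)$. The \emph{surcharge}
\[
\sigma(x):=\xi(x)-t\cdot x
\]
is subadditive and positively homogeneous, and $0\leq\sigma\leq2\xi$. Its zero set is a convex cone containing $u$, which by the condition on the Hessian is the ray through $u$.

Suppose that $y\to\infty$ \emph{in the direction $u$}, meaning that $|y|\to\infty$ and $y/|y|\to u/|u|$. Then
\begin{equation}\label{ratio}
\tau(y)=e^{-t\cdot y+o(|y|)},\qquad
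\frac{\tau(y-b)}{\tau(y)}\to e^{t\cdot b},\qquad
\frac{\tau(y-b)}{\tau(y)}\leq C(1+|b|)^de^{t\cdot b+o(1)|b|},
\end{equation}
the last bound being uniform in $b\in\Z^d$. The first two relations follow from (\ref{OZ}) and $\nabla\xi(y)\to t$. For the third, note that $\tau$ is within constant factors of $(1+|\cdot|)^{-(d-1)/2}e^{-\xi}$ on all of $\Z^d$, that $1+|y|\leq(1+|y-b|)(1+|b|)$, and that $\xi(y)-\xi(y-b)\leq\nabla\xi(y)\cdot b$.

Call an open convex cone \emph{admissible} if it contains a unit vector and some linear form is strictly positive on it.

\begin{lemma}\label{geom}
For $\bx\in X_3'$ the minimizer $x_0$ is unique, differs from $x_1,x_2,x_3$ and is analytic in $\bx$, and $H$ is positive definite. Put $u_i=x_i-x_0$ and $t_i=\nabla\xi(u_i)$. Then $t_1+t_2+t_3=0$, and there are pairwise disjoint admissible cones $Y_1,Y_2,Y_3$ with $u_i\in Y_i$.
\end{lemma}

\begin{proof}
Let $x_0$ be any minimizer. The subdifferential of $\xi$ at $0$ is $\bK$, so (\ref{cond}) excludes $x_0=x_i$. Hence $\sum_it_i=0$. No two of the $u_i$ lie on the same ray, since otherwise two of the $t_i$ would be equal and the third would be $-2t_i\notin\bK$. In particular the $u_i$ do not all lie on one line. Therefore $H$, the sum of the Hessians of $\xi$ at the $u_i$, is positive definite. Uniqueness follows by convexity, and analyticity by the implicit function theorem.

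Define the disjoint open convex cones
\[
Y_i:=\{x:\ t_i\cdot x>t_j\cdot x\text{ for both }j\neq i\}.
\]
We have $u_i\in Y_i$ because $t_j\cdot u_i<\xi(u_i)=t_i\cdot u_i$, and $t_i\cdot x>0$ on $Y_i$ because $\sum_jt_j=0$. Suppose that $Y_1$, say, contains no unit vector. Then each coordinate $t_1^m$ lies weakly between $t_2^m$ and $t_3^m$, so that
\[
3|t_1^m|=|(t_1^m-t_2^m)+(t_1^m-t_3^m)|\leq|t_2^m-t_3^m|.
\]
Obtain $u'$ from $u_1$ by giving its coordinates the signs of those of $t_2-t_3$. Then
$3\xi(u_1)=3t_1\cdot u_1\leq(t_2-t_3)\cdot u'\leq2\xi(u')=2\xi(u_1)$, a contradiction.
\end{proof}

\subsection{Renewal structure of connectivities}\label{ren}

In this subsection and the next we fix an admissible cone $Y$ and a vector $u\in Y$, with $t$ and $\sigma$ as above. For a function $a$ on $\Z^d$ we write $\hat a(y)=e^{t\cdot y}a(y)$. This tilt commutes with convolution, and $\hat\tau\leq e^{-\sigma}\leq1$.

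Choose a linear form $\ell$ positive on $Y$, and a unit vector $e\in Y$ with $\ell(e)$ maximal. Set
\[
S:=\{e\}\cup\{y\in Y\cap\Z^d:\ \ell(y)>\ell(e)\},\qquad S^0:=S\cup\{0\}.
\]
These sets do not depend on $u$. Clearly $S+S\subset S$. The only unit vector in $S$ is $e$, and there is none in $S+S$. Hence \emph{no lattice bond joins $-S$ to $S$}. Moreover,
\begin{equation}\label{off}
|y|\leq C(1+\sigma(y))\qquad\text{for }y\in\Z^d\setminus S.
\end{equation}
Indeed, for small $\varepsilon$ the open cone $\{y\in Y:\ell(y)>\varepsilon|y|\}$ contains $u$. All but finitely many of its sites are in $S$, and outside it $\sigma(y)\geq c|y|$ by compactness.

An \emph{animal} is a finite connected subgraph of $\Z^d$. Inclusion of an animal in a region refers to its sites. Its weight is
\[
W(A):=q^{-2d}\,\Pp[A\text{ is an open cluster}]
=q^{-2d}\,(p/q)^{\#\{\text{bonds of }A\}}\,q^{\#\{\text{bonds with an end in }A\}}.
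\]
If $A$ and $A'$ share exactly one site, and the $2d$ bonds at that site are the only lattice bonds touching both, then
\begin{equation}\label{mult}
W(A\cup A')=W(A)W(A').
\end{equation}

\begin{definition}
Let $(A;x,y)$ be an animal with two marked sites. A site $b\in A$ is a \emph{cone point} if
\[
x\in b-S,\qquad y\in b+S,\qquad A\subset(b-S^0)\cup(b+S^0).
\]
We call $(A;x,y)$ \emph{irreducible} if it has no cone point. We call it a \emph{bridge} if $x\neq y$ and $A\subset(x+S^0)\cap(y-S^0)$.
\end{definition}

Cone points are ordered by their values of $\ell$, which differ by at least $\ell(e)$. The map $(A;x,y)\mapsto(-A;-y,-x)$ preserves these notions, the weight and the displacement $y-x$; this is what ``by symmetry'' will refer to. Since no bond joins $b-S$ to $b+S$, and $S+S\subset S$, we have the following.

\begin{itemize}
\item[(a)] A cone point $b$ separates $x$ from $y$. It is therefore a cone point of every sub-animal with the same marks.
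\item[(b)] If $(A;x,y)$ is the union of $(A';x,b)$ and $(A'';b,y)$, and $A''\subset b+S^0$, then every cone point of $A'$ is a cone point of $A$. The symmetric statement holds too.
\item[(c)] A cone point $b$ cuts $A$ into the bond-disjoint animals $(A\cap(b-S^0);x,b)$ and $(A\cap(b+S^0);b,y)$, whose weights multiply. By (b), their cone points are exactly the other cone points of $A$.
\end{itemize}

Let $g(y)$ be the probability that $y\in\bC$ and $(\bC;0,y)$ is irreducible. Let $m_R(y)$ be the probability that, in addition,
\begin{equation}\label{conf}
\bC\subset(S\cup B_R)\cap\big(y-(S\cup B_R)\big),\qquad B_R:=\{v\in\Z^d:|v|<R\}.
\end{equation}
Let $f(y)$ be the total weight of the irreducible bridges $(A;0,y)$.

\begin{lemma}\label{kesten}
We have $\sum_y\hat f(y)\leq1$, and $\sum_y\hat m_R(y)<\infty$ for every $R$. The support of $f$ generates the group $\Z^d$.
\end{lemma}

\begin{proof}
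By (c), $f^{*j}(y)$ is the total weight of the bridges $(A;0,y)$ with $j-1$ cone points. Hence $\sum_{j\geq1}f^{*j}\leq q^{-2d}\tau$. For $0<s<1$ the sum $\sum_y\tau(y)e^{st\cdot y}$ is finite, which forces $\sum_yf(y)e^{st\cdot y}<1$. Let $s\uparrow1$ and use Fatou's lemma.

Choose an integer $J\geq1$ with $Je+B_R\subset S$. To an animal $(A;0,y)$ satisfying (\ref{conf}) add the lattice segments $[-Je,0]$ and $[y,y+Je]$. The result is a bridge $(A';-Je,y+Je)$, with $W(A')\geq(pq^{2d})^{2J}W(A)$. For fixed $y$ the map $A\mapsto A'$ is at most $4^J$-to-one.

Suppose that $A$ is irreducible. By (a), no cone point $b$ of $A'$ satisfies both $0\in b-S$ and $y\in b+S$. So $\ell(b)$ lies in $(-J\ell(e),0]$ or in $[\ell(y),\ell(y)+J\ell(e))$, and $A'$ has at most $2J$ cone points. Consequently, with a constant $C_R$ depending on $R$,
\[
m_R(y)\leq C_R\sum_{j=1}^{2J+1}f^{*j}(y+2Je),
\]
and $\hat m_R$ is summable.

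Finally, the same construction, with $R$ large, turns any path from $0$ to $y$ into a bridge. Thus $y+2Je$ is a sum of elements of the support of $f$, and this support contains $e$.
\end{proof}

\subsection{The mass gap}\label{gapsec}

Cone points depend only on the set of sites. By this and (a), $g(y)$ is the probability that \emph{some} open tree $(T;0,y)$ is irreducible. This event is increasing, so we may cut trees and use the BK inequality.

The \emph{trunk} of a tree $(T;x,y)$ is its path from $x$ to $y$. The \emph{root} of a site $v\in T$ is the trunk site nearest to $v$ in $T$. We write $v\preceq v'$ if the root of $v$ comes no later on the trunk than the root of $v'$.

\begin{definition}
The \emph{defect}, the \emph{initial reach} and the \emph{final reach} of $(T;x,y)$ are
\begin{align*}
D(T)&:=\max\{\sigma(v'-v):\ v\preceq v'\},\\
r_-(T)&:=\max\{|z-x|:\ z\preceq v\text{ for some }v\notin x+S\},\\
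r_+(T)&:=\max\{|y-z|:\ v\preceq z\text{ for some }v\notin y-S\},
\end{align*}
where $v,v',z$ range over the sites of $T$.
\end{definition}

The reaches are controlled by the defect:
\begin{equation}\label{reach}
r_\pm(T)\leq C(1+D(T)).
\end{equation}
Indeed, if $z\preceq v$ and $v\notin x+S$, then $|v-x|\leq C(1+D(T))$ by (\ref{off}), while
\[
\xi(z-x)+\xi(v-z)=\sigma(z-x)+\sigma(v-z)+t\cdot(v-x)\leq2D(T)+C|v-x|.
\]
The bound on $r_+$ follows by symmetry.

\begin{lemma}\label{defect}
For all $y\in\Z^d$ and $r\in\R$,
\[
e^{t\cdot y}\,\Pp[\text{some open tree }(T;0,y)\text{ has }D(T)\geq r]\leq C(1+|y|)^{3d}e^{-r/6}.
\]
\end{lemma}

\begin{proof}
If $v\preceq v'$ have roots $w,w'$, then $\sigma(v'-v)\leq2\xi(v-w)+\sigma(w'-w)+2\xi(v'-w')$. So $D(T)\geq r$ implies that some site is at $\xi$-distance at least $r/5$ from its root, or that some trunk sites $w\preceq w'$ have $\sigma(w'-w)\geq r/5$. In either case there are sites $w,w',v$, not necessarily distinct, and bond-disjoint open paths $0\to w$, $w\to w'$, $w'\to y$, $w\to v$, with
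\[
s:=\sigma(w)+\sigma(w'-w)+\sigma(y-w')+\xi(v-w)\geq r/5.
\]
The $\xi$-norms of the four displacements add up to $s+t\cdot y$. By the BK inequality such paths exist with probability at most $e^{-s-t\cdot y}$. For each integer $j\geq0$, at most $C(1+j+|y|)^{3d}$ triples $(w,w',v)$ have $j\leq s<j+1$. Sum over $j>r/5-1$.
\end{proof}

The two halves of an irreducible tree need not be irreducible. The next lemma says that they become so if the cut is moved, by a distance bounded by a reach.

\begin{lemma}\label{cut}
Let an irreducible tree $(T;x,y)$ be split at a trunk site $z$ into bond-disjoint trees $(T_-;x,z)$ and $(T_+;z,y)$. Suppose that $T_+$ has cone points, and let $b$ be the last one. Put
\[
T':=T_-\cup\big(T_+\cap(b-S^0)\big),\qquad T'':=T_+\cap(b+S^0).
\]
Then $(T';x,b)$ and $(T'';b,y)$ are bond-disjoint irreducible trees, and $r_+(T')\geq|b-z|$.
\end{lemma}

\begin{proof}
$T''$ is irreducible by (c), and $T'$ by (b). Since $b$ is a cone point of $T_+$ but not of $T$, some $v\in T_-$ lies outside $b-S$. In $T'$ we have $v\preceq z$.
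\end{proof}

Let $g_R(y)$ be the probability that some open irreducible tree $(T;0,y)$ has $r_-(T)\geq R$ or $r_+(T)\geq R$. Thus $g_0=g$.

\begin{lemma}\label{over}
There is a kernel $\rho(y)=e^{-c|y|}$ such that $\hat g_R\leq Ce^{-cR}\,\rho*\hat g$ for all $R\geq0$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat irreducible trees $(T;0,y)$ with $r_-(T)\geq R$. Take sites $w\preceq v$ with $v\notin S$ and $|w|\geq R$. Split $T$ at the root $z$ of $v$, putting all sites $\preceq z$ into $T_-$. If $T_+$ is irreducible, set $b=z$, $T'=T_-$ and $T''=T_+$. Otherwise take $b,T',T''$ from Lemma \ref{cut}.

In both cases $T''$ is irreducible and $r_+(T')\geq|b-z|$. Also $r_-(T')\geq\max(R,|z|)$, since $w\preceq v$ and $z\preceq v$ in $T'$. By (\ref{reach}), $D(T')\geq c(R+|b|)-1$. The BK inequality and Lemma \ref{defect} give
\[
\hat g_R(y)\leq C\sum_b(1+|b|)^{3d}e^{-c(R+|b|)}\,\hat g(y-b),
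\]
and the polynomial factor is absorbed by decreasing $c$.
\end{proof}

\begin{proposition}\label{gap}
For all $y\in\Z^d$ we have $\hat g(y)\leq Ce^{-c|y|}$.
\end{proposition}

\begin{proof}
\emph{Summability.} If (\ref{conf}) fails, a spanning tree of $\bC$ has a reach at least $R$. Hence $g\leq m_R+g_R$. Fix $R$ so large that Lemma \ref{over} gives $\hat g\leq\hat m_R+\nu*\hat g$ with a kernel $\nu\geq0$ of total mass at most $1/2$. Since $\hat g\leq1$, iteration yields $\hat g\leq\sum_{j\geq0}\nu^{*j}*\hat m_R$. By Lemma \ref{kesten}, $G:=\sum_y\hat g(y)$ is finite.

\emph{The convolution inequality.} Let $(T;0,y)$ be irreducible and let $j$ be an integer with $0\leq j\leq|y|$. The trunk contains a site $z$ of $\ell^1$-norm $|z|_1=j$. Split $T$ at $z$. If both parts are irreducible, set $b=z$; otherwise apply Lemma \ref{cut} or its symmetric version. In all cases $T$ splits at a site $b$ into two irreducible trees, one of which has a reach at least $|b-z|$. By the BK inequality,
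\[
g(y)\leq\sum_{|z|_1=j}\ \sum_b\big(g_{|b-z|}(b)\,g(y-b)+g(b)\,g_{|b-z|}(y-b)\big).
\]
Summing over $j$ and using Lemma \ref{over}, we get
\begin{equation}\label{ricc}
|y|\,\hat g(y)\leq2\sum_{a\in\Z^d}(\hat g_{|a|}*\hat g)(y)\leq C\,(\rho*\hat g*\hat g)(y).
\end{equation}

\emph{Integration.} The function $G_n(s):=\sum_y\hat g(y)e^{s\min(|y|,n)}$ is finite and smooth, with $G_n(0)=G$. As $\min(|\cdot|,n)$ is subadditive, (\ref{ricc}) gives $G_n'\leq CG_n^2$ on an interval $[0,s_0]$, where $C$ and $s_0>0$ do not depend on $n$. Thus $1/G_n(s)\geq1/G-Cs$. Fix $s>0$ small and let $n\to\infty$ to obtain $\sum_y\hat g(y)e^{s|y|}\leq2G$.
\end{proof}

For $y\in S$ let $h(y)$ be the total weight of the animals $A\subset S^0$ containing $0$ and $y$, and let $h=0$ off $S$. Note that $h\leq q^{-2d}\tau$.

\begin{lemma}\label{arm}
As $y\to\infty$ in the direction $u$, the ratio $h(y)/\tau(y)$ has a limit $\lambda\in(0,\infty)$.
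\end{lemma}

\begin{proof}
For $y\in S$ let $f_+(y)$ and $f_-(y)$ be the total weights of the irreducible $(A;0,y)$ with $A\subset S^0$ and with $A\subset y-S^0$, respectively. Let $f_\pm=0$ off $S$. Cutting at the first cone point gives
\[
h=f_++f*h,\qquad q^{-2d}\tau=q^{-2d}g+f_-*h.
\]
Since $f,f_\pm\leq q^{-2d}g$, the tilts of these functions decay exponentially.

From any sequence $y\to\infty$ in the direction $u$, extract a subsequence along which $h(y-a)/\tau(y-a)$ has a limit $\psi(a)\in[0,q^{-2d}]$ for every $a\in\Z^d$. Evaluate both identities at $y-a$ and divide by $\tau(y-a)$. By (\ref{ratio}) and dominated convergence,
\[
\psi(a)=\sum_b\hat f(b)\psi(a+b),\qquad q^{-2d}=\sum_b\hat f_-(b)\psi(a+b).
\]
The second identity shows that $\sup\psi>0$, and then the first shows that $\sum_b\hat f(b)\geq1$. By Lemma \ref{kesten}, $\hat f$ is a probability measure whose support generates $\Z^d$. By the Choquet--Deny theorem $\psi$ is constant. Its value $\lambda=q^{-2d}/\sum_b\hat f_-(b)$ does not depend on the subsequence.
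\end{proof}

\subsection{Proof of Theorem \ref{main}}

Fix pairwise disjoint admissible cones $Y_1,Y_2,Y_3$ and vectors $u_i\in Y_i$. The objects of Subsections \ref{ren} and \ref{gapsec} attached to $(Y_i,u_i)$ carry the index $i$. We write $\bt=(t_1,t_2,t_3)$, $\bt\cdot\bn=\sum_it_i\cdot n_i$ and $|\bn|=\max_i|n_i|$.

\begin{definition}
A site is \emph{$i$-deep} if it and all its neighbours lie in $Y_i$. Let $A$ be an animal containing $0,n_1,n_2,n_3$. An \emph{$i$-gate} of $(A;\bn)$ is an $i$-deep site $b\in A$ with
\[
n_i\in b+S_i,\qquad A\cap Y_i\subset(b-S_i^0)\cup(b+S_i^0).
\]
We call $(A;\bn)$ a \emph{core} if, for each $i$, it has no $i$-gate, $n_i$ is $i$-deep, and $A\cap Y_i\subset n_i-S_i^0$.
\end{definition}

We first show that a missing gate has an exponential cost. Cutting at the first gates then leaves a small core and three independent arms. To avoid counting a configuration in $E(\bn)$ once for each junction, we give each junction the weight $1/M(\bn)$. The numerator and the denominator in Theorem \ref{main} then come from the cases $\theta=0$ and $\theta=1$ of a single quantity,
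\[
Q_\theta(\bn):=\Ep\big[M(\bn)^{-\theta};\,F(0;\bn)\big].
\]
Indeed, writing $\bn-k=(n_1-k,n_2-k,n_3-k)$, we have
\begin{equation}\label{FE}
\Pp[F(k;\bn)]=Q_0(\bn-k),\qquad\Pp[E(\bn)]=\sum_kQ_1(\bn-k).
\end{equation}

\begin{lemma}\label{nogate}
For all $\bn$ and $i$,
\[
e^{\bt\cdot\bn}\,\Pp[F(0;\bn),\ (\bC;\bn)\text{ has no $i$-gate}]\leq C(1+|\bn|)^{3d}e^{-c|n_i|}.
\]
\end{lemma}

\begin{proof}
Start from the three paths and attach the remaining sites of $\bC$ one at a time, each by one open bond. This gives bond-disjoint open trees $(T_j;0,n_j)$ covering the sites of $\bC$. Let $D=\max_jD_j(T_j)$. Let $b$ be the last cone point of $T_i$ with respect to $S_i$, or $b=0$ if there is none. We claim that $|b|\leq C(1+D)$.

Suppose $b\neq0$. As $b$ is not an $i$-gate, either it is not $i$-deep, or another tree has a site in $Y_i$ outside $(b-S_i^0)\cup(b+S_i^0)$. So $b-v\notin S_i$ for some $v$ which is either a unit vector or a site of $T_j\cap Y_i$ with $j\neq i$. In the second case $v\notin S_j$ and $\sigma_j(v)\leq D$. By (\ref{off}), in both cases $|v|\leq C(1+D)$, and then
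\[
|b-v|\leq C\big(1+\sigma_i(b)+\sigma_i(-v)\big)\leq C(1+D).
\]
This proves the claim.

If $|b|>|n_i|/2$, one of the three trees has defect at least $c|n_i|-1$. The BK inequality and Lemma \ref{defect} bound this case as required, each of the other two trees contributing a factor $\hat\tau\leq1$. If $|b|\leq|n_i|/2$, we split $T_i$ into a tree from $0$ to $b$ and an irreducible tree from $b$ to $n_i$. By the BK inequality and Proposition \ref{gap}, this case contributes at most $\sum_{|b|\leq|n_i|/2}Ce^{-c|n_i-b|}\leq Ce^{-c|n_i|}$.
\end{proof}

For $\theta\in\{0,1\}$ and $\bb\in(\Z^d)^3$ define
\[
a_\theta(\bb):=\Ep\big[M(\bb)^{-\theta};\,F(0;\bb),\ (\bC;\bb)\text{ is a core}\big],\qquad
\Theta_\theta(\mathbf{s}):=\sum_\bb a_\theta(\bb)e^{\mathbf{s}\cdot\bb}.
\]
The coefficients $a_\theta$ depend on the sets $Y_i$ and $S_i$, but not on the vectors $u_i$.

\begin{proposition}\label{limit}
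The series $\Theta_\theta$ is positive and analytic in a neighbourhood of $\bt$. If $N\to\infty$ and $n_i/N\to u_i$ for $i=1,2,3$, then
\[
\frac{Q_\theta(\bn)}{\tau(n_1)\tau(n_2)\tau(n_3)}\longrightarrow\lambda_1\lambda_2\lambda_3\,\Theta_\theta(\bt).
\]
\end{proposition}

\begin{proof}
A core has no gates. Lemma \ref{nogate}, applied with $|b_i|=|\bb|$, therefore gives
\begin{equation}\label{core}
a_\theta(\bb)e^{\bt\cdot\bb}\leq Ce^{-c|\bb|}.
\end{equation}
So $\Theta_\theta$ converges uniformly in a complex neighbourhood of $\bt$. For positivity, let $b_i$ be the first $i$-deep site among $e_i,2e_i,\dots$, where $e_i$ is the unit vector in $S_i$. The union of the three segments $[0,b_i]$ is a core with junction $0$, so $a_\theta(\bb)>0$.

Let $(A;\bn)$ have an $i$-gate for each $i$, and let $b_i$ be the first one, that is, the one with smallest $\ell_i$. Define the \emph{arms} $A_i=A\cap(b_i+S_i^0)$, and let $A_0=A\setminus\bigcup_i(b_i+S_i)$. All sites of $b_i+S_i$ are $i$-deep. Hence the only lattice bond joining $A_i\setminus\{b_i\}$ to the rest of $A$ is $\{b_i,b_i+e_i\}$. This has two consequences.
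\begin{itemize}
\item The four pieces are animals, and (\ref{mult}) gives $\Pp[\bC=A]=\Pp[\bC=A_0]\prod_{i=1}^3W(A_i)$.
\item $(A;\bn)$ and $(A_0;\bb)$ have the same junctions. A site of $A_i\setminus\{b_i\}$ is not a junction, since two of its paths would use $\{b_i,b_i+e_i\}$. A self-avoiding path from a site of $A_0$ to $n_i$ runs in $A_0$ up to $b_i$, and then in $A_i$.
\end{itemize}
As in (b) and (c), the $i$-gates of $(A_0;\bb)$ are exactly the $i$-gates of $(A;\bn)$ preceding $b_i$. Thus $(A_0;\bb)$ is a core. Conversely, take any core $(A_0;\bb)$ with $n_i\in b_i+S_i$, and attach any animals $A_i\subset b_i+S_i^0$ containing $b_i$ and $n_i$. Since $A_j\subset Y_j$ avoids $Y_i$ for $j\neq i$, the site $b_i$ is an $i$-gate of the union, and by the same observation it is the first one. The decomposition is therefore a bijection, and
\begin{equation}\label{dec}
Q_\theta(\bn)=\sum_\bb a_\theta(\bb)\prod_{i=1}^3h_i(n_i-b_i)+O\big(e^{-\bt\cdot\bn-cN}\big).
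\end{equation}
The error term accounts for the clusters lacking a gate, by Lemma \ref{nogate}.

Divide (\ref{dec}) by $\prod_i\tau(n_i)$. The error tends to zero by (\ref{ratio}). By Lemma \ref{arm} and (\ref{ratio}), $h_i(n_i-b_i)/\tau(n_i)\to\lambda_ie^{t_i\cdot b_i}$. Dominated convergence applies by (\ref{core}), the bound $h_i\leq q^{-2d}\tau$ and the last part of (\ref{ratio}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $u_i,t_i,Y_i$ from Lemma \ref{geom}. Put $\bn=[N\bx]$, $k_N(y)=[Nx_0+\sqrt Ny]$ and
\[
Z_N:=e^{-\bt\cdot\bn}\prod_{i=1}^3\frac{\Psi(u_i/|u_i|)}{(N|u_i|)^{(d-1)/2}},\qquad
\Pi_N(y):=\frac1{Z_N}\prod_{i=1}^3\tau\big(n_i-k_N(y)\big).
\]
Since $\sum_it_i=0$, we have $\sum_i\xi(n_i-k)=\bt\cdot\bn+\sum_i\sigma_i(n_i-k)$ for every $k$. By homogeneity,
\begin{equation}\label{expo}
\sum_i\sigma_i\big(n_i-k_N(y)\big)=N\sum_i\sigma_i\big(u_i-y/\sqrt N+O(1/N)\big).
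\end{equation}
Both $\sigma_i$ and $\nabla\sigma_i$ vanish at $u_i$, so (\ref{expo}) tends to $\frac12y\cdot Hy$. By (\ref{OZ}), $\Pi_N(y)\to e^{-\frac12y\cdot Hy}$. Proposition \ref{limit} then gives
\begin{equation}\label{point}
Z_N^{-1}Q_\theta\big(\bn-k_N(y)\big)\longrightarrow\lambda_1\lambda_2\lambda_3\,\Theta_\theta(\bt)\,e^{-\frac12y\cdot Hy}.
\end{equation}

We now integrate (\ref{point}) over $y$. By the BK inequality its left side is at most $\Pi_N(y)$. Since the $\sigma_i$ are Lipschitz, (\ref{expo}) equals $N\big(\varphi_\bx(x_0+y/\sqrt N)-\varphi_\bx(x_0)\big)+O(1)$, uniformly in $y$. By convexity and the positivity of $H$, this is at least $c\min(|y|^2,\sqrt N|y|)-C$. Let $\delta=\frac12\min_i|u_i|$. For $|y|\leq\delta\sqrt N$, (\ref{OZ}) gives $\Pi_N(y)\leq Ce^{-c|y|^2}$. For $|y|>\delta\sqrt N$, the bound $\tau\leq e^{-\xi}$ gives $\Pi_N(y)\leq CN^{3(d-1)/2}e^{-c\sqrt N|y|}$. So $\Pi_N(y)\leq Ce^{-|y|}$ for all $y$ once $N$ is large. Each value of $k_N$ is taken on a cube of volume $N^{-d/2}$, and dominated convergence yields
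\begin{equation}\label{sum}
Z_N^{-1}\sum_kQ_\theta(\bn-k)=\lambda_1\lambda_2\lambda_3\,\Theta_\theta(\bt)\,\frac{(2\pi N)^{d/2}}{\sqrt{\det H}}\,(1+o(1)).
\end{equation}
Divide (\ref{point}) with $\theta=0$ by (\ref{sum}) with $\theta=1$. By (\ref{FE}) and the inclusion $F(k;\bn)\subset E(\bn)$, this is the asserted formula, with
\begin{equation}\label{Phi}
\Phi_p(\bx)=\frac{\Theta_0(\bt(\bx))}{\Theta_1(\bt(\bx))}.
\end{equation}

It remains to prove analyticity. For $\bx'$ near $\bx$ we still have $u_i(\bx')\in Y_i$. The whole argument therefore applies to $\bx'$ with the same sets $Y_i$ and $S_i$, and (\ref{Phi}) holds at $\bx'$ with the same two series. These are positive and analytic near $\bt(\bx)$, and $\bx'\mapsto\bt(\bx')$ is analytic by Lemma \ref{geom}.
\end{proof}

\begin{proof}[Proof of Remark \ref{rem}]
Since $\Ep[M(\bn)]=\sum_kQ_0(\bn-k)$, the first assertion follows from (\ref{sum}) and (\ref{Phi}).

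For (\ref{two}), translate $k_1$ to the origin and put $r=|k_2-k_1|$. Note that $\bt\cdot(\bn-k_1)=N\varphi_\bx(x_0)+O(1)$ and that each $|n_i-k_1|$ is of order $N$. Lemma \ref{nogate} handles the clusters lacking a gate. In the others the junction $v=k_2-k_1$ belongs to the core. As $\hat h_i\leq q^{-2d}$, it suffices to show that
\[
\sum_\bb e^{\bt\cdot\bb}\,\Pp[F(0;\bb),\ (\bC;\bb)\text{ is a core},\ v\in\bC]\leq Ce^{-cr}.
\]
For $|\bb|\geq\varepsilon r$ use (\ref{core}). For $|\bb|<\varepsilon r$ cover $\bC$ by three trees as in Lemma \ref{nogate}. If $v\in T_j$, then $\xi(v)\leq2D_j(T_j)+t_j\cdot b_j$, so $D_j(T_j)\geq cr$ when $\varepsilon$ is small. Lemma \ref{defect} and the BK inequality finish the proof.
\end{proof}

\end{document}
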